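# Equations and quantization of hypersurface orbital varieties in semisimple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract:** For every complex semisimple Lie algebra we classify the orbital varieties of codimension one in the nilradical of a parabolic subalgebra, give one formula for their equations, and determine the highest weights of their strong quantizations. In $sl(N,\mathbb C)$ we also find the prime ideal of every descendant of a Richardson variety, in any codimension, and quantize it. Finally, we deduce from an example of Williamson that some orbital variety of $sl(12,\mathbb C)$ has no weak quantization at any highest weight.

## I. Introduction

Fix a complex semisimple Lie algebra $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$, with simply connected group $G$. The *orbital varieties* of a nilpotent orbit $O$ are the irreducible components of $O\cap\mathfrak n$. Each has dimension $\frac12\dim O$ ([Sp], [St]) and is Lagrangian [J1], so the orbit method suggests attaching a highest weight module to it. Following Joseph ([J2], [JM]), a module with highest weight vector $v$ is a *strong quantization* of $\mathcal V$ if $\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n_-)}v$ is the ideal of $\overline{\mathcal V}$. It is a *weak quantization* if its associated variety is $\overline{\mathcal V}$.

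The ideal of $\overline{\mathcal V}$ is rarely known. Benlolo and Sanderson [BS] studied the *hypersurface* orbital varieties of $sl(N)$, those of codimension one in a nilradical. They conjectured that the equation is the lowest coefficient in $t$ of a corner minor of $x+t\,\mathrm{id}$, and proved this in two cases. Joseph and Melnikov [JM] proved the conjecture and strongly quantized these varieties. The resulting polynomials underlie the work of Fittouhi and Joseph on the nilfibre in type $A$ [FJ]. The classical types are the subject of Perelman's thesis [Pe]. We have not been able to consult it, and our results in types $B$, $C$, $D$ may overlap with it.

We treat all semisimple $\mathfrak g$ and all parabolic subalgebras at once. The hypersurface orbital varieties in a nilradical correspond to the simple roots $\mu$ of an explicit root system (Theorem 1 and Proposition 1). The equation attached to $\mu$ is the unique irreducible factor of the lowest coefficient of a generalized minor (Theorem 2); in type $A$ this is the formula of [BS]. The variety is always strongly quantizable, and the possible highest weights form an affine hyperplane (Theorem 3). The proofs of these three theorems use no case analysis.

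We then go beyond codimension one in $sl(N)$. Baur and Hille [BH] described, as sets, the components of the complement of the Richardson orbit in a nilradical. We find their prime ideals, prove that they are Cohen–Macaulay, and quantize them (Theorem 4 and Corollary 2). It is natural to hope, as in [JM, 1.1], that every orbital variety of $sl(N)$ is strongly quantizable. Theorem 5 shows that even weak quantization can fail. We do not obtain equations for arbitrary orbital varieties.

Several ideas come from earlier work. The geometry behind Theorem 1 and the cases of Proposition 1 without a semi-invariant is Namikawa's description of the flops and divisorial contractions of cotangent bundles of flag varieties [N]. We give a direct proof because Theorem 2 comes out of it. The embeddings of generalized Verma modules in Theorem 3 are of the kind that Matumoto [Ma] constructed from a case-by-case study of maximal parabolics. Our construction is uniform and identifies their symbols. Williamson [W] refuted the irreducibility of associated varieties in type $A$ claimed in [M1], and Theorem 5 adds to his example an argument excluding non-integral weights.

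## II. Notation and basic facts

Let $R\supset R^+\supset\Pi$ be the roots, positive roots and simple roots, $W$ the Weyl group and $\rho$ the half sum of $R^+$. We identify $\mathfrak h$ with $\mathfrak h^*$ by the Killing form and put $\mu^\vee=2\mu/(\mu,\mu)$. Fix $\tau\subseteq\Pi$. Let $P$ be the corresponding standard parabolic subgroup, $L$ its Levi factor and $\mathfrak m$ the nilradical of $\mathfrak p=\operatorname{Lie}P$. The character group $\Lambda$ of $L$ consists of the integral weights orthogonal to $\tau$. Put $\mathfrak a=\Lambda\otimes\mathbb R$.

The roots not belonging to $L$ define hyperplanes in $\mathfrak a$, called *walls*. The components of their complement are called *rooms*. The parabolic subgroups $Q$ with Levi factor $L$ correspond to the rooms $C_Q$: the nilradical $\mathfrak m_Q=\operatorname{Lie}U_Q$ is spanned by the root vectors whose roots are positive on $C_Q$. The letters $Q,Q'$ always denote such subgroups. By Richardson's theorem [R], $Q$ has an open orbit $\mathfrak m_Q^\circ$ in $\mathfrak m_Q$. It is the intersection of $\mathfrak m_Q$ with a $G$-orbit of dimension $2\dim\mathfrak m_Q$.

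A nonzero $f\in\mathbb C[\mathfrak m_Q]$ is a *semi-invariant of weight* $\operatorname{wt}f=\mu$ if $f(qx)=\mu(q)f(x)$ for all $q\in Q$. Then $\mu\in\Lambda$ is a sum of roots of $\mathfrak m_Q$, and the irreducible factors of $f$ are semi-invariants. Invariant rational functions on $\mathfrak m_Q$ are constant. Hence $f$ is determined by $\mu$ up to a scalar and is homogeneous, and the set $\Delta_Q$ of weights of irreducible semi-invariants is linearly independent. We write $f_\mu$ for the semi-invariant of weight $\mu\in\Delta_Q$. It is allowed to be linear.

**Lemma 1:** The closures of the orbital varieties of codimension one in $\mathfrak m$ are the hypersurfaces $f_\mu=0$, $\mu\in\Delta_P$. Each meets densely a $G$-orbit of dimension $2\dim\mathfrak m-2$.

**Proof:** If $\mathcal V\subset O'\cap\mathfrak m$ is an orbital variety, then $P\mathcal V$ is an irreducible subset of $O'\cap\mathfrak n$, so $P\mathcal V=\mathcal V$. In codimension one its equation is therefore a semi-invariant. Conversely, the hypersurface $f_\mu=0$ misses $\mathfrak m^\circ$, so the orbit $O'$ which meets it densely is smaller than $G\mathfrak m^\circ$. Thus
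$$\dim\mathfrak m-1\le\dim(O'\cap\mathfrak n)=\tfrac12\dim O'\le\dim\mathfrak m-1.\qquad\square$$

We denote the orbital variety attached to $\mu$ by $\mathcal V_\mu$.

## III. Covariants and change of parabolic subgroup

Fix $h\in C_P$. For each $Q$, the map $u\mapsto uh$ is an isomorphism from $U_Q$ onto $h+\mathfrak m_Q$. Define $u(x)\in U_Q$ by
$$u(x)h=h+x\qquad(x\in\mathfrak m_Q).$$
For $\lambda\in\Lambda$, let $E_\lambda$ be the simple $G$-module with extremal weight $\lambda$, and let $v_\lambda$ be a nonzero vector of that weight. If $\lambda\in\overline{C_{Q'}}$, then $Q'$ acts on $v_\lambda$ by the character $\lambda$. Let $\phi_\lambda(x)$ be the homogeneous component of highest degree of the polynomial map $x\mapsto u(x)v_\lambda$.

A polynomial map $\psi:\mathfrak m_Q\to E_\lambda$ is a *covariant of weight* $\nu$ if $\psi(qx)=\nu(q)^{-1}q\psi(x)$ for all $q\in Q$.

**Lemma 2:** (a) $\phi_\lambda$ is a covariant of weight $\lambda$. In particular it vanishes nowhere on $\mathfrak m_Q^\circ$.

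(b) Let $\psi:\mathfrak m_Q\to E_\lambda$ be a nonzero covariant of weight $\nu\in\overline{C_Q}$, with $|\nu|=|\lambda|$. Then $\nu\in W\lambda$, and $\psi$ is a constant vector of weight $\nu$.

**Proof:** (a) We have $u(lx)=lu(x)l^{-1}$ for $l\in L$, and $u(nx+nh-h)=nu(x)$ for $n\in U_Q$. Apply both identities to $v_\lambda$ and take components of highest degree.

(b) The coefficient in $\psi$ of a non-constant monomial has weight $\nu+\beta$, where $\beta\neq0$ is a sum of roots of $\mathfrak m_Q$. Since $(\nu,\beta)\ge0$, we have $|\nu+\beta|>|\lambda|$, so this coefficient is zero. A weight of $E_\lambda$ of length $|\lambda|$ is extremal. $\square$

Let $g_\lambda$ be the greatest common divisor of the coordinates of $\phi_\lambda$. It is a semi-invariant, and $\psi_\lambda=\phi_\lambda/g_\lambda$ is a covariant of weight $\lambda+\operatorname{wt}g_\lambda$.

Put $X_Q=G\times_Q\mathfrak m_Q\cong T^*(G/Q)$. This variety is proper over $\mathfrak g$, has a $G$-invariant volume form, and contains the open orbit $X_Q^\circ=G\times_Q\mathfrak m_Q^\circ$. Every $G$-equivariant line bundle on it is isomorphic to $\mathcal L_Q(\lambda)=G\times_Q(\mathfrak m_Q\times\mathbb C_\lambda)$ for a unique $\lambda\in\Lambda$. The prime divisors outside $X_Q^\circ$ are $D_\mu=G\times_Q\{f_\mu=0\}$ for $\mu\in\Delta_Q$, and $\mathcal O(D_\mu)\cong\mathcal L_Q(\mu)$.

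**Lemma 3:** There are automorphisms $w_{QQ'}$ of $\Lambda$ such that

1. $w_{QQ'}w_{Q'Q''}=w_{QQ''}$;
2. $w_{QQ'}\Delta_{Q'}=\Delta_Q$;
3. $w_{QQ'}\lambda=\lambda+\operatorname{wt}g_\lambda$ for $\lambda\in\Lambda\cap\overline{C_{Q'}}$, where $g_\lambda$ is computed on $\mathfrak m_Q$.

**Proof:** Let $Y_Q=G\times_Q(\mathbb Ch+\mathfrak m_Q)$. We view it as the closed set of triples $(gQ,y,t)\in G/Q\times\mathfrak g\times\mathbb C$ with $y\in g(th+\mathfrak m_Q)$. Its fibre over $t=0$ is $X_Q$. The part $t\ne0$ is identified with $G/L\times\mathbb C^*$ by $(gL,t)\mapsto(gQ,t\,gh,t)$. This gives a transitive system of equivariant birational maps $Y_Q\dashrightarrow Y_{Q'}$, with
$$(Q,\,th+x,\,t)\longmapsto(u(x/t)Q',\,th+x,\,t).$$

For $\lambda\in\Lambda\cap\overline{C_{Q'}}$, the image of $u(x/t)Q'$ in $\mathbb P(E_\lambda)$ is represented by $t^{\deg\phi_\lambda}u(x/t)v_\lambda$. This is a polynomial in $(t,x)$, equal to $\phi_\lambda(x)$ at $t=0$. For $\lambda\in C_{Q'}$, the map $G/Q'\to\mathbb P(E_\lambda)$ is a closed embedding. By Lemma 2(a), our birational map is therefore regular along $X_Q^\circ$. It commutes with the maps to $\mathfrak g$, so by dimension it sends $X_Q^\circ$ to $X_{Q'}^\circ$. We obtain a transitive system of isomorphisms $\theta:X_Q^\circ\to X_{Q'}^\circ$.

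By properness over $\mathfrak g$, $\theta$ extends to an open subset of $X_Q$ whose complement has codimension at least two. It pulls back the volume form to a nonzero constant multiple of the volume form, since both are invariant. So the extension is étale and birational, hence an open immersion. The same holds for $\theta^{-1}$. Thus $\theta$ is an isomorphism in codimension one, and we can define $w_{QQ'}$ by
$$\theta^*\mathcal L_{Q'}(\lambda)=\mathcal L_Q(w_{QQ'}\lambda).$$

Property 1 is clear. Property 2 holds because $\theta$ matches the divisors outside the open orbits. For property 3, note that $\mathcal L_{Q'}(\lambda)$ is the pull-back of the tautological bundle of $\mathbb P(E_\lambda)$. The induced rational map $X_Q\dashrightarrow\mathbb P(E_\lambda)$ is $[g,x]\mapsto[g\psi_\lambda(x)]$. As $\psi_\lambda$ vanishes only in codimension at least two, it identifies the pull-back with $\mathcal L_Q(\lambda+\operatorname{wt}g_\lambda)$. $\square$

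## IV. The root system of a Levi subgroup

For a wall $H$, let $L_H\supset L$ be the Levi subgroup whose roots are those orthogonal to $H$. Then $Q\cap L_H$ is a maximal parabolic subgroup of $L_H$, with nilradical $\mathfrak m_H=\mathfrak m_Q\cap\operatorname{Lie}L_H$.

**Definition:** The wall $H$ is *divisorial* if $Q\cap L_H$ has a non-constant semi-invariant on $\mathfrak m_H$.

The weight of such a semi-invariant lies on the line of $\mathfrak a$ orthogonal to $H$. So there is just one irreducible semi-invariant, say of weight $\mu_H$. The two possibilities for $Q\cap L_H$ are exchanged by a Chevalley involution of $L_H$. Hence neither the definition nor the pair $\pm\mu_H$ depends on $Q$. Put
$$\Phi=\{\pm\mu_H\mid H\text{ divisorial}\},$$
and let $s_H$ be the orthogonal reflection of $\mathfrak a$ in $H$.

**Lemma 4:** Let $C_Q$ and $C_{Q'}$ be adjacent along $H$. If $H$ is not divisorial, then $w_{QQ'}=1$. If $H$ is divisorial, take $\mu_H$ positive on $C_Q$. Then $\mu_H\in\Delta_Q$, $w_{QQ'}=s_H$ and $(\Lambda,\mu_H^\vee)\subseteq\mathbb Z$. Moreover $s_H$ is the restriction of an element of $W$.

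**Proof:** We have $\mathfrak m_Q=\mathfrak m_H\oplus\mathfrak u$, where $\mathfrak u=\mathfrak m_Q\cap\mathfrak m_{Q'}$. The group $\exp\mathfrak u$ is normal in $Q$ and acts trivially on $\mathfrak m_Q/\mathfrak u$. For $\lambda\in\Lambda\cap\overline{C_{Q'}}$ it fixes $v_\lambda$. So $u(x)v_\lambda$, and with it $g_\lambda$, depends only on the component of $x$ in $\mathfrak m_H$. If $H$ is not divisorial, $g_\lambda$ is constant and $w_{QQ'}=1$.

Suppose $H$ is divisorial. Pulling back from $\mathfrak m_Q/\mathfrak u$ gives $\mu_H\in\Delta_Q$, and likewise $-\mu_H\in\Delta_{Q'}$. Write $w=w_{QQ'}$. By Lemma 3, $w\lambda-\lambda\in\mathbb Z\mu_H$ on $\Lambda\cap\overline{C_{Q'}}$, hence on all of $\Lambda$. If $\lambda$ lies on the common face of the two rooms, then $\phi_\lambda=v_\lambda$. So $w$ fixes $H$ pointwise. The element $w(-\mu_H)$ of $\Delta_Q$ is proportional to $\mu_H$, so it equals $\mu_H$. This proves that $w=s_H$ and $(\Lambda,\mu_H^\vee)\subseteq\mathbb Z$.

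Finally, let $\lambda$ be a lattice point of the non-empty open cone $C_{Q'}\cap s_HC_Q$. Lemma 2(b), applied to $\psi_\lambda$, gives $s_H\lambda\in W\lambda$. Such points are Zariski dense in $\mathfrak a$ and $W$ is finite, so a single element of $W$ works for all $\lambda$. $\square$

**Theorem 1:** $\Phi$ is a reduced root system in its span, and $(\Lambda,\Phi^\vee)\subseteq\mathbb Z$. For every $Q$, the set $\Delta_Q$ is the basis of $\Phi$ which is positive on $C_Q$. In particular, the hypersurface orbital varieties in $\mathfrak m$ correspond bijectively to the simple roots of $\Phi$.

**Proof:** An element of $W$ preserving $\mathfrak a$ normalizes $L$, so it preserves $\Phi$. Since $\Phi\subset\Lambda$, Lemma 4 proves the first assertion.

Let $C$ be the Weyl chamber of $\Phi$ containing $C_Q$. Any two rooms in $C$ are joined by a sequence of adjacent rooms which crosses no divisorial wall. By Lemmas 3 and 4, $\Delta_{Q'}=\Delta_Q$ whenever $C_{Q'}\subset C$. Every facet of $C$ borders such a room, so every simple root lies in $\Delta_Q$.

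Conversely, an element of $\Delta_Q$ is a sum of roots of $\mathfrak m_{Q'}$ for each of these $Q'$. It is thus non-negative on $C$, and so it is a linear combination of simple roots. By the linear independence of $\Delta_Q$, it is one of them. $\square$

To compute $\Phi$ it remains to treat maximal parabolic subgroups, since $\mathfrak m_H$ lies in a single simple factor of $\operatorname{Lie}L_H$. Nodes are numbered as in Bourbaki. In the classical cases $\delta$ is the determinant character of $GL_k$.

**Proposition 1:** Let $G$ be simple and let $P$ be maximal, with fundamental weight $\varpi$. The weight $\mu$ of the irreducible semi-invariant, when there is one, is as follows.

| Case | $\mu$ | No semi-invariant |
|---|---|---|
| $A$, blocks $a,b$ | $2\varpi$ if $a=b$ | $a\ne b$ |
| $GL_k\times SO_q\subset SO_{2k+q}$, $q\neq2$ | $2\delta$ if $k<q$; $\delta$ if $k\ge q$ and $k-q$ is even | $k>q$, $k-q$ odd |
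| $GL_k\times Sp_q\subset Sp_{2k+q}$ | $2\delta$ if $k>q$; $\delta$ if $k\le q$ and $k$ is even | $k<q$, $k$ odd |
| Exceptional | $\varpi$ at node 4 of $F_4$, nodes 4, 6 of $E_7$ and nodes 3, 4, 6 of $E_8$; $2\varpi$ in the other cases | nodes 1, 3, 5, 6 of $E_6$ |

**Proof:** If $\mu$ exists, Lemma 4 gives $\mu\in\{\varpi,2\varpi\}$ and $-\varpi\in W\varpi$. The second condition accounts for the last column in types $A$ and $E_6$. For $a=b$ take the determinant.

Let $x\in\mathfrak m^\circ$. A character of $P$ is trivial on $P_x$ exactly when it is the weight of a rational semi-invariant. Every character of $P_x$ extends to $P$, because $P/P_x$ is open in an affine space. So the character group of $P_x$ is $\mathbb Z\varpi/\mathbb Z\mu$ if $\mu$ exists, and $\mathbb Z$ otherwise.

In the orthogonal (resp. symplectic) case, $\mathfrak m$ consists of pairs $(y,z)$, with $y$ a $k\times q$ matrix and $z$ a skew (resp. symmetric) $k\times k$ matrix. The unipotent radical adds $ya^t\mp ay^t$ to $z$, where $a$ is an arbitrary $k\times q$ matrix. In the order of the table, the semi-invariants are
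$$\det(yy^t),\qquad \operatorname{Pf}\begin{pmatrix}z&y\\-y^t&0\end{pmatrix},\qquad \det\begin{pmatrix}z&y\\y^t&0\end{pmatrix},\qquad \operatorname{Pf}(yJy^t),$$
where $J$ is the matrix of the symplectic form. None is a square, so each is irreducible.

In the excluded orthogonal case, a generic pair is conjugate to one with $y=\binom{I_q}{0}$ and with last row of $z$ zero. In the excluded symplectic case, it is conjugate to $(y,0)$, where the rows of $y$ are part $e_1,f_1,\dots,e_r,f_r,e_{r+1}$ of a symplectic basis. In both cases a torus which rescales the last row fixes the pair, and $\delta$ is non-trivial on it.

In the remaining exceptional cases the orbits $Gx$, listed by node, are [GE]:

- $G_2$: $G_2(a_1)$, $G_2(a_1)$.
- $F_4$: $A_2$, $F_4(a_3)$, $F_4(a_3)$, $\tilde A_2$.
- $E_6$ (nodes 2, 4): $A_2$, $D_4(a_1)$.
- $E_7$: $A_2$, $A_2+3A_1$, $D_4(a_1)$, $A_4+A_2$, $A_3+A_2+A_1$, $2A_2$, $(3A_1)''$.
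- $E_8$: $2A_2$, $D_4(a_1)+A_2$, $A_4+A_2+A_1$, $A_6+A_1$, $E_8(a_7)$, $A_4+A_2$, $D_4(a_1)$, $A_2$.

By the tables in [C, Ch. 13] and [CM, 8.4], the reductive part of $G_x^\circ$ is semisimple in each case. The group $G_x/G_x^\circ$ is trivial at the six nodes where we claim $\mu=\varpi$, and is a non-trivial symmetric group at the others. Since $G_x^\circ\subseteq P_x\subseteq G_x$, the weight $\mu$ exists. It remains to see that the sign character is non-trivial on $P_x$ at those other nodes.

Except at node 1 of $G_2$ and node 3 of $F_4$, the group $P$ is then the Jacobson–Morozov parabolic of an even orbit, so $P_x=G_x$. In these last two cases the sign character does not occur in the Springer correspondence [C, 13.3]. It therefore does not occur in the permutation representation on $G_x/P_x$, which is a set of components of the Springer fibre. $\square$

**Example 1:** In $sl(N)$, let the blocks of $L$ have sizes $c_1,\dots,c_l$ and determinant characters $\delta_1,\dots,\delta_l$. Then $\Phi=\{\delta_i-\delta_j\mid i\ne j,\ c_i=c_j\}$. The simple roots come from two equal blocks with no block of the same size between them, as in [BS].

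**Example 2:** In $F_4$ take $\tau=\{\alpha_2,\alpha_3\}$. In the usual coordinates, $\mathfrak a$ is spanned by $\epsilon_1,\epsilon_2$. The walls $\epsilon_i^\perp$ have type $GL_1\times SO_5$ and are divisorial. The walls $(\epsilon_1\pm\epsilon_2)^\perp$ have type $GL_1\times Sp_4$ and are not. So $\mathfrak m$ contains exactly two hypersurface orbital varieties, of weights $2\epsilon_1$ and $2\epsilon_2$.

## V. The formula for the equation

**Theorem 2:** Let $\mu\in\Delta_P$, and let $s$ be the reflection in $\mu$. Let $\lambda\in\Lambda$ be dominant and put $k=(\lambda,\mu^\vee)$. Define polynomial maps $y_n:\mathfrak m\to E_\lambda$ by
$$y_0=v_{s\lambda},\qquad y_{n+1}(x)=\big((s\lambda,h)-h\big)^{-1}x\,y_n(x).$$
Then the last nonzero term of this sequence is a scalar multiple of $f_\mu(x)^k\,v_\lambda$. In particular, up to a scalar, $f_\mu^k$ is the coefficient of the lowest power of $t$ in the generalized minor
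$$\langle v_\lambda^*,\,u(x/t)\,v_{s\lambda}\rangle .$$

Here $v_\lambda^*$ is the coordinate along $v_\lambda$. The inverse is applied only to vectors of weight $s\lambda+\beta$ with $(\beta,h)>0$, so it makes sense. Some fundamental weight in $\Lambda$ has $k>0$, and $f_\mu$ is then the only irreducible factor of the coefficient.

**Proof:** By Lemma 4, $s$ permutes the rooms and $E_{s\lambda}=E_\lambda$. Let $C_{Q'}=sC_P$. By Lemmas 3 and 4, $w_{PQ'}$ belongs to the Weyl group of $\Phi$. It sends the basis $\Delta_{Q'}=s\Delta_P$ to $\Delta_P$, so $w_{PQ'}=s$.

Apply Lemma 3 to $s\lambda\in\overline{C_{Q'}}$. It shows that $g_{s\lambda}$ has weight $\lambda-s\lambda=k\mu$, so $g_{s\lambda}$ is a scalar multiple of $f_\mu^k$. The covariant $\psi_{s\lambda}$ has weight $\lambda$, so by Lemma 2(b) it is a constant multiple of $v_\lambda$. Hence $\phi_{s\lambda}$ is a nonzero scalar multiple of $f_\mu^kv_\lambda$.

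Finally, $y=u(x)v_{s\lambda}$ satisfies $(h+x)y=(s\lambda,h)y$. Comparing degrees shows that its homogeneous components are the $y_n$. $\square$

**Example 3:** In Example 1 take a simple root $\mu=\delta_i-\delta_j$ and $\lambda=\delta_1+\dots+\delta_i$, so that $k=1$. The generalized minor is, up to sign, the determinant of the $(i,j)$ block of $u(x)$. Let $h_p$ be the value of $h$ on block $p$. By Cramer's rule, this determinant is a constant multiple of the minor of $x+h-h_j\,\mathrm{id}$ with block rows $i,\dots,j-1$ and block columns $i+1,\dots,j$. In that minor, each monomial in $x$ is multiplied by a single monomial in the differences $h_p-h_j$, $i<p<j$. We may therefore replace all these differences by $t$. The result is the formula conjectured in [BS] and proved in [JM].

**Example 4:** In Example 2 take $\mu=2\epsilon_1$ and $\lambda=\epsilon_1$. Then $k=1$. The equation is the last nonzero term of the recursion started from $v_{-\epsilon_1}$ in the 26-dimensional module.

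## VI. Quantization of hypersurface orbital varieties

Fix $\mu\in\Delta_P$, and put $f=f_\mu$ and $d=\deg f$. Write $\mathbb C[\mathfrak m]=\bigoplus_nA_n$ for the grading by degree. We shall lift $f$ to a singular vector. The following bound on rational group cohomology shows that there is only one obstruction.

**Lemma 5:** $\dim H^1(P,\mathbb C[\mathfrak m]\otimes\mathbb C_\mu)\le1$.

**Proof:** Put $X=X_P$ and $D=D_\mu$. The space in question is $H^1(X,\mathcal O(D))^G$. Let $\pi:X\to\overline O=G\mathfrak m$ be the natural map. For every orbit $O''\subset\overline O$ we have
$$\dim\pi^{-1}(O'')=\dim G/P+\dim(O''\cap\mathfrak m)\le\tfrac12(\dim O+\dim O'').$$
Let $Z$ be the union of the orbits of codimension at least four in $\overline O$, and put $X'=X\setminus\pi^{-1}(Z)$. Then $\pi^{-1}(Z)$ has codimension at least two, and the fibres of $\pi|_{X'}$ have dimension at most one. In particular, $H^1(X,\mathcal O(D))$ injects into $H^1(X',\mathcal O(D))$.

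Since $\omega_X$ is trivial, Grauert–Riemenschneider vanishing gives $R^i\pi_*\mathcal O_X=0$ for $i>0$. So the normal affine variety $X_0=\operatorname{Spec}\mathbb C[X]$, which is finite over $\overline O$, has rational singularities and is Cohen–Macaulay. The preimage $Z_0$ of $Z$ in $X_0$ has codimension at least four. Therefore
$$H^1(X',\mathcal O)=H^1(X_0\setminus Z_0,\mathcal O)=H^2_{Z_0}(X_0,\mathcal O)=0.$$
Put $D'=D\cap X'$. By adjunction there is an exact sequence $0\to\mathcal O_{X'}\to\mathcal O(D')\to\omega_{D'}\to0$ of equivariant sheaves. It thus suffices to bound $H^1(D',\omega_{D'})^G$.

By Lemma 1, $D'$ maps onto a single orbit $O'=Gy$ of codimension two. So $D'=G\times_{G_y}\Gamma$, where $\Gamma$ is a reduced projective Gorenstein curve. As $D'$ is irreducible, $G_y$ permutes the components of $\Gamma$ transitively. The fibres have dimension at most one, so $R^1\pi_*\mathcal O_{D'}$ is a quotient of $R^1\pi_*\mathcal O_{X'}=0$. Hence $H^1(\Gamma,\mathcal O)=0$, and by duality $H^0(\Gamma,\omega_\Gamma)=0$.

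The orbit $O'$ has an invariant volume form. The Leray spectral sequence and duality on $\Gamma$ now give
$$H^1(D',\omega_{D'})^G=H^1(\Gamma,\omega_\Gamma)^{G_y}=\big(H^0(\Gamma,\mathcal O)^*\big)^{G_y}.$$
By transitivity this space has dimension one. $\square$

For $\nu\in\mathfrak a_{\mathbb C}$, let $M(\nu)=U(\mathfrak g)\otimes_{U(\mathfrak p)}\mathbb C_\nu$. It is free of rank one over $U(\mathfrak m_-)$, where $\mathfrak m_-$ is the opposite nilradical. Its associated graded module is $S(\mathfrak m_-)=\mathbb C[\mathfrak m]$.

**Theorem 3:** The variety $\mathcal V_\mu$ has a strong quantization of highest weight $\nu$ if and only if
$$\nu\in\mathfrak a_{\mathbb C}\qquad\text{and}\qquad(\nu+\rho,\mu^\vee)=1.$$
For such $\nu$, the module $M(\nu-\mu)$ embeds in $M(\nu)$, and the quotient is a strong quantization. In particular, every hypersurface orbital variety of every complex semisimple Lie algebra is strongly quantizable.

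**Proof:** Suppose a strong quantization of highest weight $\nu$ exists. For $\alpha\in\tau$ it has no weight $\nu-\alpha$. So $\nu\in\mathfrak a_{\mathbb C}$ and the module is a quotient of $M(\nu)$. By characters, the kernel has highest weight $\nu-\mu$. The Casimir operator gives $|\nu+\rho|=|\nu-\mu+\rho|$, that is, $(\nu+\rho,\mu^\vee)=1$.

For the converse, let $\nu\in\mathfrak a_{\mathbb C}$ be arbitrary. Then $\mathcal N=M(\nu)\otimes\mathbb C_{\mu-\nu}$ is a rational $P$-module. Its degree filtration has quotients $\mathcal N_n/\mathcal N_{n-1}=A_n\otimes\mathbb C_\mu$. The obstruction to lifting $f$ to a $P$-invariant of $\mathcal N_d$ lies in $H^1(P,\mathcal N_{d-1})$. Let $o(\nu)$ be its image in
$$H^1(P,A_{d-1}\otimes\mathbb C_\mu)=H^1(\mathfrak m,A_{d-1}\otimes\mathbb C_\mu)^L.$$
It is represented by the cocycle $c_\nu(\xi)=\xi\tilde f\bmod\mathcal N_{d-2}$, where $\xi\in\mathfrak m$ and $\tilde f$ is the symmetrization of $f$.

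Commute $\xi$ through a product $\eta_1\cdots\eta_d$ of elements of $\mathfrak m_-$. Modulo $\mathcal N_{d-2}$, the part depending on $\nu$ is $\sum_i(\nu,[\xi,\eta_i])\prod_{j\ne i}\eta_j$. Therefore
$$c_\nu(\xi)=c_0(\xi)+\partial_{[\nu,\xi]}f,$$
and $o$ is an affine map.

To a cocycle $c$ associate the polynomial $x\mapsto c(x)(x)$ on $\mathfrak m$. It is zero for a coboundary, because $[x,x]=0$. For $c_\nu-c_0$ it is $x\mapsto df_x([\nu,x])=(\mu,\nu)f(x)$. So $o$ is not constant.

By Lemma 5, the target of $o$ is a line, and $H^1(P,A_n\otimes\mathbb C_\mu)=0$ for all $n\ne d-1$. In particular $H^1(P,\mathcal N_{d-2})=0$. Thus $f$ lifts whenever $o(\nu)=0$, and this condition defines an affine hyperplane of $\mathfrak a_{\mathbb C}$.

A lift $\hat f\in M(\nu)$ has weight $\nu-\mu$ and spans a $\mathfrak p$-stable line. It generates $U(\mathfrak m_-)\hat f\cong M(\nu-\mu)$. As $S(\mathfrak m_-)$ is a domain, the associated graded of this submodule is the ideal $(f)$. So the quotient is a strong quantization of $\mathcal V_\mu$. By the first paragraph, the hyperplane $o=0$ is contained in the hyperplane $(\nu+\rho,\mu^\vee)=1$. Hence they are equal. $\square$

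**Example 5:** In Example 2, the variety of weight $2\epsilon_1$ is quantized exactly at the highest weights $-\frac92\epsilon_1+a\epsilon_2$, $a\in\mathbb C$.

## VII. Higher codimension in $sl(N,\mathbb C)$

Keep the notation of Example 1, and write $x_{pq}$ for the blocks of $x\in\mathfrak m$. Call a pair $i<j$ *admissible* if every index $p$ with $i<p<j$ is either *small*, meaning $c_p<\min(c_i,c_j)$, or *large*, meaning $c_p>\max(c_i,c_j)$.

For an admissible pair, let $B_{ij}(x)$ be the matrix with block rows $i,\dots,j-1$ and block columns $i+1,\dots,j$ whose $(p,q)$ block is

- $x_{pq}$, if $p<q$ and no large index lies strictly between $p$ and $q$;
- the identity, if $p=q$ is large;
- zero otherwise.

Recall that a *descendant* of the Richardson variety $\mathfrak m^\circ$ is an orbital variety whose closure is maximal among those properly contained in $\mathfrak m$. Melnikov studied their tableaux in [M2].

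**Theorem 4:** For an admissible pair, the maximal minors of $B_{ij}(x)$ generate a prime ideal of $\mathbb C[\mathfrak m]$ of codimension $|c_i-c_j|+1$. Its zero set $Z_{ij}$ is Cohen–Macaulay and is the closure of an orbital variety. Every irreducible component of $\mathfrak m\setminus\mathfrak m^\circ$, and hence the closure of every descendant, is one of the $Z_{ij}$.

**Proof:** Reflecting in the antidiagonal if necessary, we may assume $a:=c_i\ge b:=c_j$. Put $e=\dim\mathfrak m-(a-b+1)$.

*The ideal.* Let $I$ be the scheme of pairs $(x,[v])$ with $B_{ij}(x)v=0$, where $v=(v_{i+1},\dots,v_j)\neq0$ is taken up to a scalar. Counting equations shows that every component of $I$ has dimension at least $e$.

For $i\le p<j$, let $p^+$ be the first index after $p$ which is large or equal to $j$. Call $p$ *idle* for $v$ if $v_q=0$ for all $p<q\le p^+$. If $p$ is not idle, block row $p$ imposes $c_p$ independent affine conditions on block row $p$ of $x$. If $p$ is idle, it imposes no condition on $x$, but it forces $v_p=0$ when $p$ is large. Thus the open part of $I$ with no idle index is an affine bundle over an open subset of projective space. It is smooth and irreducible of dimension $e$.

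Stratify the rest of $I$ by the set of idle indices, and let $\{p,\dots,q-1\}$ be a maximal interval of idle indices. The index $q$ is not small, for otherwise it would be idle. The index $p$ is not large, for otherwise $v_p=0$ and $p-1$ would be idle. The interval removes $c_p+\dots+c_{q-1}$ conditions on $x$ and forces $v_{p+1}=\dots=v_q=0$. Its net contribution to the dimension is at most $c_p-c_q$. This is negative unless $(p,q)=(i,j)$, which would give $v=0$. So all these strata have dimension less than $e$, and $I$ is irreducible and generically reduced.

Its image $Z_{ij}$ is irreducible of dimension at most $e$. By the theorem of Eagon and Northcott [BV, Ch. 2], the dimension is then exactly $e$, and the scheme defined by the minors is Cohen–Macaulay and is resolved by their complex. The fibres of $I\to Z_{ij}$ are projective spaces, so the generic corank is one. Over the locus of corank one this map is an isomorphism of schemes. So $Z_{ij}$ is generically reduced and, being Cohen–Macaulay, reduced.

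*The Jordan type.* Let $x'$ be the principal submatrix of $x$ on blocks $i,\dots,j$. Let $F_p$ be the span of blocks $i,\dots,p$, with $F_{i-1}=0$. List $i$, the large indices and $j$ as $p_1<\dots<p_{n+1}$, and put $\sigma=c_{p_1}+\dots+c_{p_n}$. We claim that $Z_{ij}$ lies in the closed set
$$Z'=\{x\in\mathfrak m\mid\dim\ker(x')^n>\sigma\}.$$
It suffices to treat $(x,[v])\in I$ with $v_j\ne0$.

Put $J_0=0$ and $J_r=\{w\in F_{p_r}\mid x'w\in J_{r-1}\}$, so that $J_r\subseteq\ker(x')^r$. Then $\dim J_r\ge\dim J_{r-1}+c_{p_r}$, with equality exactly when
$$x'F_{p_r}+J_{r-1}=F_{p_r-1}.\tag{1}$$
If (1) fails for some $r\le n$, then $\dim J_n>\sigma$ and we are done. Assume that it holds for all $r\le n$.

Put $w_0=0$ and $w_r=\sum_{p_r<q\le p_{r+1}}v_q$. The equation $B_{ij}(x)v=0$ says that $x'w_r+w_{r-1}\in F_{p_r-1}$ for $1\le r\le n$. Using (1), we can successively alter each $w_r$ by an element of $F_{p_r}$ so that $x'w_r+w_{r-1}\in J_{r-1}$. Then $(x')^rw_r=0$ for every $r$. Since $v_j\ne0$, we have $w_n\notin J_n$. This proves the claim.

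For every $x\in\mathfrak m$, the dual Jordan partition of $x'$ dominates the partition with parts $c_i,\dots,c_j$. On $Z'$ the inequality for the $n$th partial sum is strict. So there it dominates the partition in which $a,b$ are replaced by $a+1,b-1$. This replacement lowers the dimension of the orbit by $2(a-b+1)$. Inducing from the Levi subgroup in which blocks $i,\dots,j$ are merged, we see that every $G$-orbit meeting $Z'$ has dimension at most $2e$. Hence $\dim Z'\le e$, and $Z_{ij}$ is the closure of an orbital variety.

Finally, the main theorem of [BH] says that each component of $\mathfrak m\setminus\mathfrak m^\circ$ is the set $Z'$ of some admissible pair. Such a $Z'$ is irreducible, contains $Z_{ij}$ and has dimension at most $e$. So it equals $Z_{ij}$. $\square$

**Example 6:** For blocks $(2,3,1)$ and $(3,1,2)$, the matrix $B_{13}$ is respectively
$$\begin{pmatrix}x_{12}&0\\ \mathrm{id}&x_{23}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}x_{12}&x_{13}\\0&x_{23}\end{pmatrix}.$$
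Both varieties have codimension two in $\mathfrak m$. The first is cut out by the two entries of $x_{12}x_{23}$, and the second by the four maximal minors of a $4\times3$ matrix.

## VIII. Characteristic polynomials and the limits of quantization

For a module $M$ of highest weight $\nu$, put
$$\chi(M)=e^{-\nu}\operatorname{ch}M\prod_{\alpha\in R^+}(1-e^{-\alpha}).$$
Define $\chi(\mathcal V)$ in the same way from $\mathbb C[\overline{\mathcal V}]$, with $\nu=0$. The term of lowest order of $\chi(\mathcal V)$ is the *characteristic polynomial* $p_{\mathcal V}$. Since $\overline{\mathcal V}_\mu$ is a complete intersection in $\mathfrak n$, Theorem 1 gives the following.

**Corollary 1:** The characteristic polynomials of the hypersurface orbital varieties in $\mathfrak m$ are the products $\mu\prod_{\alpha\in R^+(\tau)}\alpha$, where $\mu$ is a simple root of $\Phi$ and $R^+(\tau)$ is the set of positive roots of $L$.

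We use three known facts about highest weight modules. Write $L(\nu)$ for the simple one of highest weight $\nu$.

(A) The components of maximal dimension of the associated variety of $M$ are closures of orbital varieties. The term of lowest order of $\chi(M)$ is a positive combination of their characteristic polynomials, and the $p_{\mathcal V}$ are linearly independent. If $M$ is simple, its associated variety is equidimensional ([J1], [BBM]).

(B) $\chi(L(\nu))$ depends only on the integral root system $R_\nu$ and on the values of $\nu+\rho$ on its coroots. It may be computed in a reductive Lie algebra with root system $R_\nu$ [So].

(C) A simple module of integral highest weight has the same associated variety as some simple module in the principal block. In that block the associated variety is constant on one-sided Kazhdan–Lusztig cells, on the side determined by the conventions ([J1], [BB]).

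If $\chi(M)=\chi(\mathcal V)$, then by (A) the graded annihilator of the highest weight vector is contained in the ideal of $\overline{\mathcal V}$. The characters then force equality, so $M$ is a strong quantization.

**Corollary 2:** The orbital variety with closure $Z_{ij}$ is strongly quantized by a simple highest weight module.

**Proof:** The Eagon–Northcott resolution is equivariant for the maximal torus, and its terms depend only on the source and target of $B_{ij}$. The matrix $\operatorname{diag}(x_{ij},\mathrm{id})$ has the same source and target, and it also drops rank in the expected codimension. Hence $\mathbb C[Z_{ij}]$ has the same character as the coordinate ring of $\{x\in\mathfrak m\mid\operatorname{rk}x_{ij}\le r\}$, where $r=\min(c_i,c_j)-1$.

By [KV], the $GL_r$-invariant polynomials on pairs of $c_i\times r$ and $r\times c_j$ matrices form a simple $gl(c_i+c_j)$-module with integral highest weight $\nu_0$. Up to a shift, its character is that of the coordinate ring of the $c_i\times c_j$ matrices of rank at most $r$. Extend $\nu_0$ by zero to the other blocks.

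Let $H$ be the wall of the pair $(i,j)$, and let $\rho_H$ be the half sum of the positive roots of $L_H$. Choose $\nu$ so that $\nu+\rho$ agrees with $\nu_0+\rho_H$ on the coroots of $L_H$ and is otherwise generic. Then $R_\nu$ is the root system of $L_H$. By (B), $\chi(L(\nu))$ equals the value of $\chi$ for $Z_{ij}$. $\square$

**Theorem 5:** There is an orbital variety of $sl(12,\mathbb C)$ which has no weak quantization, and hence no strong quantization, at any complex highest weight.

**Proof:** The group $S_{12}$ has as many one-sided cells as there are standard tableaux with 12 boxes, and this is also the number of orbital varieties. By [W], one of these cells has a reducible associated variety. So by (C) there is an orbital variety $\mathcal V$ whose closure is not the associated variety of any simple module of integral highest weight.

Suppose that $\mathcal V$ has a weak quantization. Then some simple subquotient $L(\nu)$ has associated variety $\overline{\mathcal V}$. Grouping the coordinates of $\nu$ by their classes modulo $\mathbb Z$, we can write $\nu=\nu_0+z$, with $\nu_0$ integral and $z$ orthogonal to $R_\nu$. For $t$ outside a countable set, $\nu_0+tz$ has integral root system $R_\nu$. For such $t$, (B) gives $\chi(L(\nu_0+tz))=\chi(L(\nu))$.

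Form the Verma module of highest weight $\nu_0+tz$ over $\mathbb C[t]$, and divide by the radical of its contravariant form. The weight spaces of the quotient are free over $\mathbb C[t]$. Their ranks are the weight multiplicities of $L(\nu_0+tz)$ for all $t$ outside a countable set. Setting $t=0$, we obtain a module $M$ of integral highest weight $\nu_0$ with $\chi(M)=\chi(L(\nu))$.

By (A), $\overline{\mathcal V}$ is the only component of maximal dimension of the associated variety of $M$. So it is the associated variety of a simple subquotient of $M$. That subquotient has integral highest weight, which contradicts the choice of $\mathcal V$. $\square$
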